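\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\lra}{\longrightarrow}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fg}{\mathfrak g}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\title[A trace formula for $(2,2)$-threefolds]{A trace formula for the second fundamental form of the moduli space of $(2,2)$-threefolds in $\cA_9$}
\author{Claude}
\date{Autonomous unpublished manuscript}

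\begin{document}

\begin{abstract}
Colombo, Frediani, Naranjo and Pirola proved that the second fundamental form of the locus of intermediate Jacobians of $(2,2)$-threefolds in $\cA_9$, followed by multiplication in the Jacobian ring, is a nonzero holomorphic section of the normal bundle. We give a short proof by writing this composition as a trace and computing it. The section turns out to be nonzero at every smooth threefold, and its kernel can be read off from the formula. The tools are Griffiths residues and linear algebra.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the locus $\cQ\subset\cA_9$ of intermediate Jacobians of smooth divisors $T\subset\PP^2\times\PP^2$ of bidegree $(2,2)$. Each projection makes $T$ a conic bundle with a sextic discriminant, so that $JT$ is a Prym variety in two ways. Verra \cite{verra} used this to show that the Prym map has degree two on coverings of plane sextics, and that a general $T$ is determined by $JT$.

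We consider the second fundamental form $II$ of $\cQ$ for the Siegel metric. Such forms involve the Hodge decomposition and in general are not holomorphic. For Jacobians and Prym varieties, composing them with a multiplication map gives a second gaussian map, which is holomorphic (\cite{cpt}, \cite{cf_prym}). The analogous composition was studied by Colombo, Frediani, Naranjo and Pirola for cubic threefolds in \cite{cubic} (see Remark \ref{rem_cubic}), and for $(2,2)$-threefolds in \cite{cfnp}.

In terms of the bigraded Jacobian ring $R_T=S/J_T$ of $T=\{F=0\}$, the composition is
\[
N^*_{\cQ/\cA_9,JT}=\Ker\bigl(\Sym^2R^{1,1}_T\to R^{2,2}_T\bigr)\stackrel{II}{\lra}\Sym^2R^{2,2}_T\stackrel{m}{\lra}R^{4,4}_T\cong\CC,
\]
where $m$ is multiplication and the last isomorphism comes from the cup product. A conormal vector is thus a quadratic form on $\PP^8$ whose restriction to the Segre variety lies in $J_T^{2,2}$. This restriction is $cF+\xi F$ for a unique $c\in\CC$ and a unique $\xi\in\mathfrak{sl}_3\oplus\mathfrak{sl}_3$. We prove:

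\begin{thm}\label{main_intro}
Let $T=\{F=0\}$ be any smooth $(2,2)$-threefold. If $q\in N^*_{\cQ/\cA_9,JT}$ restricts to $cF+\xi F$, then
\[
m\circ II(q)=3c.
\]
Hence $m\circ II$ is a canonical holomorphic section of the normal bundle which vanishes nowhere. In particular $II\neq0$ at every $T$.
\end{thm}

The holomorphicity, and the non-vanishing for general $T$, are the main theorem of \cite{cfnp}. The proof given there passes to the two plane sextics by Verra's results, applies the theorem of \cite{cf_prym} on the Prym map, compares the Jacobian rings of $T$ and of a sextic, and evaluates a gaussian map on an explicit example. The kernel of $m\circ II$ is then found, for general $T$, with the help of a computer.

Our proof uses no curves, gaussian maps or examples. We view $II(q)$ as an endomorphism of $R^{2,2}_T=S^{2,2}/J_T^{2,2}$, so that $m\circ II(q)$ is its trace, and we lift it to $S^{2,2}$. The lift involves the Hodge projection. However, the identity $\tr(uv)=\tr(vu)$ shows that the projection is needed only on classes which are already of type $(2,1)$. The trace is then $0$ on $S^{2,2}$ and $-3c$ on $J^{2,2}_T$.

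The background is the classical theory of Griffiths \cite{griffiths}, Carlson--Griffiths \cite{cg} and Green \cite{green}, which is already needed to define $m\circ II$. Residues were also applied by Allaud \cite{allaud} to a second fundamental form for hypersurfaces in $\PP^n$, in a setting which does not involve the Siegel metric.

Section 2 contains this background. In section 3 we define $II$ and state the theorem precisely. Section 4 contains the proof and the description of the kernel.

\section{$(2,2)$-threefolds and their Jacobian rings}

Nothing in this section is new. Since the results of \cite{green} are stated for sufficiently ample divisors, we include the short verifications for bidegree $(2,2)$.

Let $X=\PP^2\times\PP^2$ and $S=\bigoplus S^{a,b}=\CC[x_0,x_1,x_2,y_0,y_1,y_2]$, so that $\dim S^{1,1}=9$ and $\dim S^{2,2}=36$. Let $U\subset S^{2,2}$ be the open set of equations of smooth threefolds. For $F\in U$ and $T=\{F=0\}$, let $J_T$ be the ideal generated by the six partial derivatives of $F$, and let $R_T=S/J_T$. Note that $R_T^{1,1}=S^{1,1}$.

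We regard $\fg=\mathfrak{sl}_3\oplus\mathfrak{sl}_3$ as the Lie algebra of derivations
\[
\sum a_{ij}x_i\partial_{x_j}+\sum b_{ij}y_i\partial_{y_j},\qquad \tr(a_{ij})=\tr(b_{ij})=0 .
\]
Since $\fg=[\fg,\fg]$, its elements have trace zero in every finite-dimensional representation. Bott's vanishing theorem on $\PP^2$ and the K\"unneth formula give
\begin{equation}\label{bott}
H^i(X,\Omega_X^p(k,k))=0\qquad\text{for } i>0,\ k>0,\ p\geq 0.
\end{equation}

The first lemma is Macaulay duality, with the proof of \cite{green}.

\begin{lem}\label{macaulay}
The space $R_T^{4,4}$ is one-dimensional, and $R_T^{2,2}\times R_T^{2,2}\to R_T^{4,4}$ is a perfect pairing. The map $\CC\oplus\fg\to J_T^{2,2}$, $(c,\xi)\mapsto cF+\xi F$, is an isomorphism.
\end{lem}

\begin{proof}
Let $L=\cO_X(2,2)$, and let $\Sigma$ be the quotient of $\cO_X(1,0)^{3}\oplus\cO_X(0,1)^{3}$ by the section $(x,-y)$. It is an extension of the tangent bundle by $\cO_X$. As $T$ is smooth, the partial derivatives of $F$ define a surjection $\Sigma\to L$. So for each $r$ the Koszul complex $K_p=\bigwedge^p\Sigma\otimes L^{r-p}$, $0\le p\le5$, is exact. The bundle $K_p$ is an extension of $\Omega_X^{4-p}(k,k)$ by $\Omega_X^{5-p}(k,k)$, with $k=3+2r-2p\ne0$. By \eqref{bott} and Serre duality it has no $H^1$, $H^2$ or $H^3$. Therefore
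\[
H^0(K_2)\lra H^0(K_1)\lra H^0(K_0)\lra H^4(K_5)\lra H^4(K_4)
\]
is exact. By Serre duality this gives isomorphisms $R_T^{2r,2r}\cong(R_T^{4-2r,4-2r})^*$, compatible with multiplication by $S^{2,2}$. The cases $r=2$ and $r=1$ prove the first sentence. For $r=1$ we also have $H^0(K_2)=0$, because $\Omega^2_X(1,1)$ and $\Omega^3_X(1,1)$ have no sections. So $H^0(K_1)=H^0(\Sigma)=\CC\oplus\fg$ maps isomorphically onto $J_T^{2,2}$.
\end{proof}

Fix a generator $\Omega$ of $H^0(X,\Omega^4_X(3,3))$. For $A\in S^{1,1}$ and $P\in S^{3,3}$ define classes in $H^3(T,\CC)$ by
\[
\omega_A=\Res\frac{A\,\Omega}{F^2},\qquad \rho(P)=-2\Res\frac{P\,\Omega}{F^3}.
\]
Griffiths' theorem, in the form \cite[Theorem 6.5]{voisin} whose hypothesis is \eqref{bott}, says that the residues of rational $4$-forms with a pole of order at most $k$ along $T$ fill the $(4-k)$-th step of the Hodge filtration on the vanishing cohomology. Here the vanishing cohomology is all of $H^3(T,\CC)$. Since $h^{3,0}(T)=0$ and $h^{2,1}(T)=9$, the map $A\mapsto\omega_A$ is an isomorphism $S^{1,1}\cong H^{2,1}(T)$, and $\rho$ is onto.

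Let $\nabla^{GM}$ be the Gauss--Manin connection on $U$. For $G\in S^{2,2}$, seen as a tangent vector to $U$ at $F$, and for $\eta\in\fg$, we have
\begin{equation}\label{rules}
\nabla^{GM}_G\omega_A=\rho(AG),\qquad \rho(AF)=-2\omega_A,\qquad \rho(A\cdot\eta F)=-\omega_{\eta A}.
\end{equation}
The first formula is the derivative of $A\Omega/(F+tG)^2$ at $t=0$, and the second is obvious. For the third, $\eta$ preserves $\Omega$, so the Lie derivative of the closed form $A\Omega/F^2$ along $\eta$ is $(\eta A)\Omega/F^2-2A(\eta F)\Omega/F^3$. This form is exact by Cartan's formula.

The second lemma is the analogue of the formula of \cite{cg} for the cup product $\langle\ ,\ \rangle$.

\begin{lem}\label{cup}
There is an isomorphism $\lambda:R_T^{4,4}\to\CC$, holomorphic in $F$, such that $\langle\rho(P),\omega_B\rangle=\lambda(PB)$ for all $P\in S^{3,3}$ and $B\in S^{1,1}$.
\end{lem}

\begin{proof}
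Differentiating $\langle\omega_A,\omega_B\rangle=0$ gives $\langle\rho(AG),\omega_B\rangle=\langle\rho(BG),\omega_A\rangle$. So the expression $\langle\rho(A_1A_2A_3),\omega_{A_4}\rangle$ is symmetric in $A_1,\dots,A_4\in S^{1,1}$. For $A_s=x_{i_s}y_{j_s}$ it is also unchanged by exchanging $i_1$ and $i_2$. It is therefore symmetric in the $i_s$ and in the $j_s$ separately, and defines a linear form $\lambda$ on $S^{4,4}$, holomorphic in $F$. By \eqref{rules}, $\rho(AG)\in H^{2,1}(T)$ for $G\in J_T^{2,2}$, so $\lambda$ vanishes on $S^{2,2}J_T^{2,2}=J_T^{4,4}$. It is nonzero because $\rho$ is onto.
\end{proof}

\section{The second fundamental form}

The cotangent space of $\cA_9$ at $JT$ is $\Sym^2H^{2,1}(T)=\Sym^2S^{1,1}$. The differential of the period map $U\to\cA_9$ sends $G$ to the bilinear form
\[
(A,B)\longmapsto\langle\nabla_G^{GM}\omega_A,\omega_B\rangle=\lambda(ABG).
\]
By Lemma \ref{macaulay} its kernel is $J_T^{2,2}$, of dimension $17$. So near any $F$ the period map is a submersion onto a $19$-dimensional submanifold of the Siegel space, with tangent space $R_T^{2,2}$. This is what we mean by $\cQ$ near $JT$. We pull all bundles back to $U$, where the second fundamental form, being a tensor, can be computed.

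We identify $R_T^{2,2}$ with $\Omega^1_{\cQ,JT}$ by $P\mapsto\lambda(P\,\cdot\,)$. The codifferential of the period map then becomes the multiplication map
\[
\nu:\Sym^2S^{1,1}\stackrel{\mu}{\lra}S^{2,2}\lra R_T^{2,2},
\]
where $\mu$ is the product of polynomials, which is onto. Thus
\[
N^*_{\cQ/\cA_9,JT}=\Ker\nu=\mu^{-1}(J_T^{2,2}).
\]

Up to a constant, the Siegel metric is induced by the Hodge metric on $H^{2,1}$. Hence its Chern connection $\nabla$ on $\Sym^2H^{2,1}$ is induced by $\pi\circ\nabla^{GM}$, where $\pi:H^3(T,\CC)\to H^{2,1}(T)$ is the Hodge projection (cf.\ \cite[\S3]{cf_siegel}). The second fundamental form is
\[
II:N^*_{\cQ/\cA_9,JT}\lra\Sym^2\Omega^1_{\cQ,JT}=\Sym^2R_T^{2,2},\qquad II(q)=(\nu\otimes \mathrm{Id})(\nabla\tilde q),
\]
where $\tilde q$ is any local holomorphic section of the conormal bundle through $q$. Let $m:\Sym^2R_T^{2,2}\to R_T^{4,4}$ be the multiplication map.

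\begin{rem}
Rescaling $F$ or $\Omega$ changes these identifications only by scalars. So $\Ker m\subset\Sym^2\Omega^1_\cQ$ is intrinsic, and $m\circ II$ is a canonical map from $N^*_{\cQ/\cA_9}$ to a holomorphic line bundle with fibre $R_T^{4,4}$. As in \cite{cfnp}, it is called a section of the normal bundle after identifying $R^{4,4}_T$ with $\CC$. We make this identification on $U$ by means of $\lambda$. Holomorphicity and non-vanishing do not depend on the holomorphic trivialization used.
\end{rem}

We can now restate Theorem \ref{main_intro}.

\begin{thm}\label{main}
Let $F\in U$ and $q\in N^*_{\cQ/\cA_9,JT}$, and write $\mu(q)=cF+\xi F$ with $c\in\CC$ and $\xi\in\fg$. Then
\[
\lambda\bigl(m\circ II(q)\bigr)=3c .
\]
Hence $m\circ II$ is a holomorphic, nowhere vanishing section of $N_{\cQ/\cA_9}$, and $II\ne0$ at every $T$.
\end{thm}

\section{Traces and proof of the main Theorem}

Define a linear map $\gamma:S^{3,3}\to S^{1,1}$ by $\pi(\rho(P))=\omega_{\gamma(P)}$. Applying $\pi$ to \eqref{rules} gives all that we need to know about it:
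\begin{equation}\label{gamma}
\pi\nabla^{GM}_G\omega_A=\omega_{\gamma(AG)},\qquad\gamma(AF)=-2A,\qquad\gamma(A\cdot\eta F)=-\eta A\quad(\eta\in\fg).
\end{equation}
Diagonalize $q=\sum_iA_i\otimes A_i$ with $A_i\in S^{1,1}$, so that $\sum_iA_i^2=cF+\xi F$. Define an endomorphism $\Phi$ of $S^{2,2}$ by
\begin{equation}\label{Phi}
\Phi(G)=cG+\xi G+2\sum_iA_i\,\gamma(A_iG).
\end{equation}

\begin{lem}\label{trace}
The map $\Phi$ induces an endomorphism of $R_T^{2,2}$, whose trace is $\lambda(m\circ II(q))$.
\end{lem}

\begin{proof}
Choose a linear right inverse $\sigma$ of $\mu$, and put $\tilde q(F+G)=q+\sigma(cG+\xi G)$. Then $\mu(\tilde q(F'))=cF'+\xi F'$ for all $F'\in U$, so $\tilde q$ is a holomorphic section of the conormal bundle through $q$. By \eqref{gamma} and the Leibniz rule, at the point $F$ we have
\[
\nabla_G\tilde q=\sigma(cG+\xi G)+\sum_i\bigl(\gamma(A_iG)\otimes A_i+A_i\otimes\gamma(A_iG)\bigr).
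\]
Thus $\mu(\nabla_G\tilde q)=\Phi(G)$. Write $II(q)=\sum_kP_k\otimes P'_k$ with $P_k,P_k'\in R_T^{2,2}$. By the definition of $II$, the class of $\Phi(G)$ in $R_T^{2,2}$ is $\sum_k\lambda(P'_kG)P_k$. This formula defines an endomorphism of $R_T^{2,2}$, with trace $\sum_k\lambda(P'_kP_k)=\lambda(m\circ II(q))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We compute the trace of $\Phi$ on $S^{2,2}$ and on $J_T^{2,2}$.

On $S^{2,2}$, the map $G\mapsto cG+\xi G$ has trace $36c$. The map $G\mapsto A_i\gamma(A_iG)$ factors through $S^{1,1}$, so by $\tr(uv)=\tr(vu)$ it has the same trace as the endomorphism $B\mapsto\gamma(A_i^2B)$ of $S^{1,1}$. By \eqref{gamma}, the sum of these endomorphisms is
\[
B\longmapsto\gamma\bigl((cF+\xi F)B\bigr)=-2cB-\xi B,
\]
which has trace $-18c$. Therefore
\[
\tr(\Phi\,|\,S^{2,2})=36c+2(-18c)=0.
\]

On $J_T^{2,2}=\CC F\oplus\fg F$, formulas \eqref{gamma} and \eqref{Phi} give
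\[
\begin{aligned}
\Phi(F)&=cF+\xi F-4\sum_iA_i^2=-3cF-3\,\xi F,\\
\Phi(\eta F)&=c\,\eta F+\xi\eta F-\eta\Bigl(\sum_iA_i^2\Bigr)=[\xi,\eta]F .
\end{aligned}
\]
So $\Phi$ acts on $\fg F\cong\fg$ as $\operatorname{ad}\xi$, which has trace zero, and on $J_T^{2,2}/\fg F$ as $-3c$. Therefore
\[
\tr(\Phi\,|\,J_T^{2,2})=-3c .
\]

By Lemma \ref{trace}, $\lambda(m\circ II(q))=0-(-3c)=3c$.

Finally, by Lemma \ref{macaulay} the map $(c,\xi)\mapsto cF+\xi F$ is a holomorphic trivialization of the bundle on $U$ with fibres $J_T^{2,2}$. So $q\mapsto 3c$ is a holomorphic linear form on the conormal bundle. It is nonzero on every fibre, since it takes the value $3$ on any $q$ with $\mu(q)=F$.
\end{proof}

The kernel of $\mu$ is spanned by the nine $2\times2$ minors defining the Segre variety, and $\mu$ commutes with $\fg$. So the theorem also gives the kernel of $m\circ II$.

\begin{cor}
Let $F\in U$, and let $Q$ be a quadratic form on $\PP^8$ with $\mu(Q)=F$. Then $\Ker(m\circ II)=\mu^{-1}(\fg F)$. This $25$-dimensional space is spanned by the equations of the Segre variety and the forms $\xi Q$, $\xi\in\fg$.
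\end{cor}

\begin{rem}\label{rem_cubic}
The proof of Lemma \ref{trace} also applies to cubic threefolds, and there the outcome disagrees with the vanishing of $m\circ II$ stated in \cite[Theorem 1.1]{cubic}. For a cubic the tangent, cotangent and conormal spaces are $R^3$, $R^2$ and $J^2$, and we have maps $\lambda:R^5\cong\CC$ and $\gamma:S^4\to S^1$ as above. Take the section $\tilde q=\partial_{x_0}F$, whose value at $F=x_0^3+\dots+x_4^3$ is $q=3x_0\otimes x_0$. Then $II(q):R^3\to R^2$ is induced by $\Phi(G)=\partial_{x_0}G+6x_0\gamma(x_0G)$, and $\lambda(x_0\cdot m(II(q)))$ is the trace of $x_0\Phi$ on $R^3$. Since $x_0^2\in J^2$, this is the trace of $x_0\partial_{x_0}$ on the span of the squarefree cubic monomials, namely $6$. This is compatible with the intermediate result of \cite{cubic} that $m\circ II$ is a multiple of the identity, but not with that multiple being zero. We have not located the origin of the discrepancy. Theorem \ref{main} depends neither on this remark nor on \cite{cubic}.
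\end{rem}

\end{document}
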